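\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sol}{Sol}

\title{A Galois correspondence for iterated quandle coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{iterated quandle covering, simply connected quandle, Galois correspondence, Schur multiplier, twisted quandle homology}

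\begin{document}

\begin{abstract}
Eisermann's Galois correspondence classifies the coverings of a quandle by subgroups of its fundamental group. Coverings, however, are not closed under composition, they need not induce injections on fundamental groups, and the universal one need not be simply connected. We extend the correspondence to all finite and transfinite composites of coverings, over an arbitrary quandle. In the extended theory none of these defects occurs. In particular, every pointed quandle has a canonical simply connected cover.

Over a connected quandle, the connected $n$-fold composites correspond to the invariant subgroups of a group with an automorphism. We compute this group from group homology and identify its abelianization with a twisted quandle homology group. The case $n=1$ is Eisermann's correspondence together with his Hurewicz isomorphism. A finite quandle reaches its simply connected cover in finitely many steps if and only if it is connected. For infinite connected quandles, every ordinal occurs as the number of steps.
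\end{abstract}

\maketitle

\section{Introduction and outline of results}

\subsection{Motivation and background}

A \emph{quandle} is a set $Q$ with an operation $*$ such that $a*a=a$ and every right translation $a\mapsto a*b$ is an automorphism. A surjective homomorphism $p\colon X\to Q$ is a \emph{covering} if any two elements of the same fibre have the same right translation. Eisermann \cite{Eis} constructed universal coverings and introduced the fundamental group
\[
\pi_1(Q,q)=\{g\in\Adj(Q)^\circ\mid q^g=q\},
\]
where $\Adj(Q)^\circ$ is the degree zero part of the adjoint group. His main theorem states that the pointed connected coverings of a connected quandle correspond to the subgroups of $\pi_1(Q,q)$. He deduced that $H_2(Q)\cong\pi_1(Q,q)_\ab$, and extended both results to quandles with several components.

He also pointed out three failures of the analogy with topology \cite[\S1.5]{Eis}:
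\begin{itemize}
\item A composite of coverings need not be a covering.
\item A covering need not induce an injection on $\pi_1$.
\item The universal covering need not be simply connected.
\end{itemize}
The universal covering may thus have non-trivial coverings of its own. The correspondence does not classify the resulting maps to $Q$, nor does it say whether the process ever ends. We settle both points, with no hypothesis on $Q$.

\subsection{Iterated coverings}

Fix a set $I$. A \emph{pointed quandle} $(Q,q)$ will be a quandle with a family $q=(q_i)_{i\in I}$ of base points meeting every connected component. It is \emph{well-pointed} if each component contains $q_i$ for exactly one index $i$. For $|I|=1$ both terms mean a connected quandle with a base point. We call $Q$ \emph{simply connected} if $\pi_1(Q,a)=1$ for all $a\in Q$; connectedness is not required.

A quandle $Y$ with an arbitrary family of elements $(y_i)_{i\in I}$ has a largest subquandle that is pointed by this family. We denote it by $Y^\flat$. For $|I|=1$ it is the largest connected subquandle containing the base point.

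\begin{definition}
A \emph{tower} is an inverse system $(X_\alpha)_{\alpha\le\lambda}$ of pointed quandles, indexed by ordinals, in which each $X_{\alpha+1}\to X_\alpha$ is a covering and $X_\alpha=(\varprojlim_{\beta<\alpha}X_\beta)^\flat$ for each limit ordinal $\alpha$. The map $X_\lambda\to X_0$ is called an \emph{iterated covering}.
\end{definition}

\begin{theorem}[simply connected cover, see \S\ref{sec:cover}]\label{thm:cover}
Iterated coverings are closed under composition. Every pointed quandle $(Q,q)$ has an iterated covering $\hat p\colon(\hat Q,\hat q)\to(Q,q)$ with $\hat Q$ well-pointed and simply connected. It is unique up to unique isomorphism, and it is initial among all iterated coverings of $(Q,q)$.
\end{theorem}

If $Q$ is well-pointed, its \emph{universal tower} starts with $Q^{(0)}=Q$ and takes for $Q^{(\alpha+1)}$ the universal covering of $Q^{(\alpha)}$. We shall see that it reaches $\hat Q$. The first ordinal at which it does so is the \emph{height} of $Q$.

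\subsection{Galois theory for arbitrary quandles}\label{sub:general}

Put $E=\Adj(\hat Q)$ and $G=\Adj(\hat Q)^\circ$, and let $m_i\in E$ be the generator belonging to $\hat q_i$. The group $E$ acts on both $\hat Q$ and $Q$.

\begin{definition}
The \emph{full fundamental group} $\Pi=\Pi(Q,q)$ is the family of groups $\Pi_i=\{g\in G\mid q_i^g=q_i\}$. It is filtered by the normal subgroups
\[
\Pi^{(1)}=\ker(E\to\Adj(Q)),\qquad \Pi^{(\alpha+1)}=[\Pi^{(\alpha)},E],
\]
with intersections at limit ordinals.

For a family $K=(K_i)_{i\in I}$ of subgroups of $G$, let $\partial K$ be the normal closure in $E$ of all commutators $[k,m_i]$ with $i\in I$ and $k\in K_i$. We call $K$ \emph{admissible} if $\partial K\subset K_i$ for all $i$. An admissible family $K\subset\Pi$ is \emph{closed} if it is the only admissible family $L$ with $K\subset L\subset\Pi$ and $L_i=K_i\cdot\partial L$ for all $i$.
\end{definition}

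An admissible family defines a quotient quandle $Q_K=\bigsqcup_i K_i\backslash G$ of $\hat Q$.

\begin{theorem}[Galois correspondence, see \S\ref{sec:galois}]\label{thm:galois}
Let $(Q,q)$ be any pointed quandle.
\begin{enumerate}
\item[(a)] The assignment $K\mapsto Q_K$ is an equivalence from the ordered set of closed families $K\subset\Pi$ to the category of well-pointed iterated coverings of $(Q,q)$.
\item[(b)] For closed $K$ and $p\colon Q_K\to Q$ we have $\Pi(Q_K)=K$, and $p_*$ is the inclusion $K\subset\Pi$. The ordinary fundamental groups of $Q_K$ are the groups $K_i/\partial K$.
\item[(c)] Let $K\subset\Pi$ be admissible and $n\ge1$. Then $Q_K\to Q$ is a composite of $n$ coverings if and only if $\Pi^{(n)}\subset K_i$ for all $i$. In this case $K$ is closed.
\end{enumerate}
\end{theorem}

We do not assume that $Q$ is well-pointed, so the theorem reaches every composite of coverings $X\to Q$: choose one base point in each component of $X$ and project them to $Q$. If $Q$ is well-pointed, every family with $\Pi^{(1)}\subset K_i\subset\Pi_i$ is admissible, and $\Pi_i/\Pi^{(1)}=\pi_1(Q,q_i)$. The case $n=1$ is therefore the correspondence of \cite[\S5.5, \S7.4]{Eis}. Part (b) also explains why injectivity fails there: the map on $\pi_1$ is $K_i/\partial K\to\Pi_i/\partial\Pi$.

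\subsection{Galois theory for connected quandles}

For $|I|=1$ we drop the index $i$. Conjugation $T(g)=m^{-1}gm$ is an automorphism of $G$ and of
\[
\pi^{[n]}=\pi^{[n]}(Q,q):=\Pi/\Pi^{(n)} .
\]
For finite composites, this automorphism is all the extra structure that is needed.

\begin{theorem}[see \S\ref{sub:connected}]\label{thm:connected}
Let $Q$ be connected and $n\ge1$. The pointed connected quandles over $Q$ that are composites of $n$ coverings correspond to the subgroups $K\subset\pi^{[n]}$ with $T(K)=K$. The group of deck transformations belonging to $K$ is the normalizer of $K$ in $\pi^{[n]}$ modulo $K$.
\end{theorem}

Write $\Lambda=\Z[T^{\pm1}]$ and $s=T-1$. Theorem \ref{thm:compute} computes $\pi^{[n]}$ from group homology. For finite quandles the outcome is as follows.

\begin{theorem}[finite quandles, see \S\ref{sub:finite}]\label{thm:finite}
A finite well-pointed quandle $Q$ has finite height if and only if it is connected. In this case put $D=\Inn(Q)^\circ$, with stabilizer $D_q$, and let $T$ act on $D$ by conjugation with the right translation of $q$. Let $\nu\ge0$ be minimal with $s^\nu H_2(D)=s^{\nu+1}H_2(D)$, and put $M=H_2(D)/s^\nu H_2(D)$. Then there are central extensions
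\[
1\to M\to G\to D\to1,\qquad 1\to M\to\Pi\to D_q\to1 .
\]
The quandle $\hat Q$ has $|D|\,|M|$ elements, and the height of $Q$ is $\nu$ or $\nu+1$. The pointed connected iterated coverings of $Q$ correspond to the $T$-invariant subgroups of the finite group $\Pi$.
\end{theorem}

The Hurewicz isomorphism extends as well, with the twisted quandle (co)homology of \cite{CES} in place of the ordinary one.

\begin{theorem}[Hurewicz isomorphism, see \S\ref{sec:cohomology}]\label{thm:hurewicz}
Let $Q$ be connected, $n\ge1$, and $A$ a $\Lambda$-module with $s^nA=0$. There are isomorphisms
\[
H^2_T(Q;A)\cong\Hom_T(\pi^{[n]},A),\qquad H_2^T(Q;\Lambda/s^n\Lambda)\cong(\pi^{[n]})_\ab ,
\]
where $\Hom_T$ denotes the $T$-equivariant homomorphisms.
\end{theorem}

Theorem \ref{thm:characters} gives a version for non-connected quandles.

\subsection{Examples and applications}

\begin{example}[transpositions]
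Let $Q$ be the quandle of transpositions in $S_n$, with $n\ge8$. Its universal covering has $n!/2$ elements \cite[\S1.4]{Eis}. Here $D=A_n$ and $H_2(A_n)=\Z/2$. By Theorem \ref{thm:finite}, the group $G$ is a double cover of $A_n$, the quandle $\hat Q$ has $n!$ elements, and $Q$ has height $2$.
\end{example}

Finite connected quandles attain every finite height (Example \ref{ex:affine}). Eisermann's example $\Q/\Z$ has height $\omega+1$ (Example \ref{ex:QZ}), so even the limit of all its finite stages is not simply connected. In general the towers in Theorem \ref{thm:cover} admit no bound on their length.

\begin{theorem}[see \S\ref{sub:ordinals}]\label{thm:ordinals}
Every ordinal is the height of a connected involutory quandle.
\end{theorem}

\subsection{Related work}

Even \cite{Even} placed Eisermann's correspondence within categorical Galois theory, and Renaud \cite{Ren} developed its higher-dimensional version. Chains of coverings appear in the work of Bonatto and Stanovsk\'y on strongly solvable congruences \cite{BS} and of Darn\'e on nilpotent quandles \cite{Dar}. Imamura and Yoshida describe the maximal covering factor of a surjection and introduce strongly connected homomorphisms \cite{IY1}, whose kernels are the perfect congruences below. They study nilpotent and hypocentral homomorphisms in \cite{IY2}. The derived congruences of \S\ref{sub:derived} belong to this line of work, and we claim no novelty for them. To our knowledge, the existence of $\hat Q$ and the classification over a fixed base are new.

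The idea of controlling a transfinite tower of central extensions by systems of equations comes from group theory. Our systems are the quandle form of those in Levine's algebraic closure \cite{Lev}. Infinite systems were used by Dror Farjoun, Orr and Shelah \cite{FOS} to describe Bousfield's homological localization \cite{Bou}.

Ishikawa \cite{Ish} computed the adjoint group of any quandle from group homology, and the case $n=1$ of the exact sequence in Theorem \ref{thm:compute} follows from his work. Finite simply connected quandles are studied by Bonatto \cite{Bon}. Nosaka's loop space model \cite{Nos} describes the untwisted homology of connected quandles in higher degrees, a direction we do not pursue.

\subsection{Organization of the article}

Section \ref{sec:def} characterizes iterated coverings by a lifting property for equations. Section \ref{sec:cover} uses it to construct $\hat Q$, and Section \ref{sec:galois} proves the general correspondence. Section \ref{sec:conn} treats connected quandles, Section \ref{sec:height} determines heights, and Section \ref{sec:cohomology} deals with cohomology.

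\section{Definitions and elementary properties}\label{sec:def}

\subsection{Conventions}

We put $[g,h]=g^{-1}h^{-1}gh$. The adjoint group $\Adj(Q)$ has generators $e_a$, $a\in Q$, and relations $e_{a*b}=e_b^{-1}e_ae_b$. It acts on the right by $a^{e_b}=a*b$, with image $\Inn(Q)$. Its orbits are the connected components. The degree $\varepsilon\colon\Adj(Q)\to\Z$ sends every $e_a$ to $1$. Its kernel is $\Adj(Q)^\circ$, whose image in $\Inn(Q)$ is $\Inn(Q)^\circ$. If $w=z_1^{\pm1}\cdots z_k^{\pm1}$ is a word in elements of $Q$, then $a^w$ denotes the image of $a$ under $e_{z_1}^{\pm1}\cdots e_{z_k}^{\pm1}$.

We use the following facts from \cite[\S2, \S5.1, \S7.3]{Eis}.
\begin{enumerate}
\item[(F1)] We have $e_{a^g}=g^{-1}e_ag$. The group $\Adj(Q)^\circ$ is transitive on each component, $\Adj(Q)_\ab$ is free abelian on the components, and $\Adj(Q)\to\Inn(Q)$ has central kernel.
\item[(F2)] For a covering $X\to Q$, the action of $\Adj(X)$ on $X$ factors through $\Adj(Q)$.
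\item[(F3)] A well-pointed quandle $Q$ has a universal covering. It is the unique well-pointed covering on which $\Adj(Q)^\circ$ acts freely.
\end{enumerate}

For a group $D$ with an automorphism $T$, the quandle $\Alex(D,T)$ is the set $D$ with $a*b=T(ab^{-1})b$ and base point $1$. Group homology has integer coefficients.

\subsection{Derived congruences}\label{sub:derived}

Let $\theta$ be a congruence on a quandle $X$. The elements $e_a^{-1}e_b$ with $(a,b)\in\theta$ generate a normal subgroup $N_\theta$, which is the kernel of $\Adj(X)\to\Adj(X/\theta)$. Let $\theta'$ be the orbit relation of $N_\theta$. We call $\theta$ \emph{perfect} if $\theta'=\theta$, and write $\Delta$ for the diagonal.

\begin{lemma}\label{lem:derived}
The relation $\theta'$ is a congruence contained in $\theta$, and it is monotone in $\theta$. Moreover:
\begin{enumerate}
\item[(a)] For a congruence $\eta\subset\theta$, the map $X/\eta\to X/\theta$ is a covering if and only if $\theta'\subset\eta$.
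\item[(b)] If a surjection $X\to Y$ maps $\theta$ onto a congruence $\xi$, then it maps $\theta'$ onto $\xi'$.
\item[(c)] If $\theta$ is perfect, every component of the quandle $\theta\subset X\times X$ meets $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n,n'\in N_\theta$ we have $e_{b^{n'}}\in e_bN_\theta$, so $a^n*b^{n'}$ lies in the orbit of $a*b$. The same holds for the inverse operation, so $\theta'$ is a congruence. It lies in $\theta$ because $N_\theta$ acts trivially on $X/\theta$, and monotonicity is clear.

Both conditions in (a) say that $N_\theta$ acts trivially on $X/\eta$. In (b), the group $N_\theta$ maps onto $N_\xi$. For (c), let $(c,d)\in\theta$. The element $e_{(c,c)}^{-1}e_{(c,d)}$ acts on $\theta$ as the identity in the first coordinate and as $e_c^{-1}e_d$ in the second. Hence $(a,a)$ and $(a,a^n)$ lie in the same component for all $n\in N_\theta$.
\end{proof}

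Define $\theta^{(0)}=\theta$ and $\theta^{(\alpha+1)}=(\theta^{(\alpha)})'$, with intersections at limit ordinals. This series becomes stationary, and its last term $\theta^{(\infty)}$ is the largest perfect congruence in $\theta$. By (a), a surjection with kernel $\theta$ is a composite of $n$ coverings if and only if $\theta^{(n)}=\Delta$.

\subsection{Systems of equations}

\begin{definition}
A \emph{system} $S$ over a quandle $X$ consists of a set $U$ of unknowns and, for each $u\in U$, one equation
\[
u=c_u^{\,w_u},
\]
where $c_u\in X$ and $w_u$ is a word in $X\sqcup U$. Let $\Sol(S)\subset X^U$ be its set of solutions. A homomorphism $p\colon X\to Q$ turns $S$ into a system $pS$ over $Q$ and induces a map $\Sol(S)\to\Sol(pS)$. We call $p$ \emph{separated} if this map is injective for every $S$, and \emph{\'etale} if it is bijective for every $S$.
\end{definition}

Every element of a subquandle lies in the same component of that subquandle as one of its generators. In particular, the subquandles of $Y$ pointed by a family $(y_i)$ generate another one, which justifies the definition of $Y^\flat$.

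\begin{lemma}\label{lem:etale}
\begin{enumerate}
\item[(a)] Coverings are \'etale.
\item[(b)] Let $p\colon X\to Q$ be \'etale. Then $r\colon Y\to X$ is \'etale if and only if $pr$ is.
\item[(c)] The limit of a non-empty inverse sequence of quandles \'etale over $Q$, indexed by an ordinal, is \'etale over $Q$.
\item[(d)] The inclusion $Y^\flat\to Y$ is \'etale.
\item[(e)] An \'etale map $p\colon X\to Q$ whose image meets every component is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A solution of $pS$ gives each $w_u$ a value $g_u\in\Adj(Q)$. By (F2), the only possible lift is $u\mapsto c_u^{g_u}$. This map lies over the given solution, so it solves $S$.

(b) In $\Sol(S)\to\Sol(rS)\to\Sol(prS)$ the second map is bijective.

(c) A solution in the limit is a compatible family of solutions in the terms.

(d) Take a solution in $Y$ of a system over $Y^\flat$. Together with $Y^\flat$ it generates a subquandle with a base point in each component. This subquandle must be $Y^\flat$.

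(e) Write each $a\in Q$ as $p(c_a)^{w_a}$, with $c_a\in X$ and $w_a$ a word in $Q$. Replace each letter $b$ by an unknown $u_b$. The image of the system $u_a=c_a^{w_a}$ has the solution $u_a\mapsto a$, and this solution lifts.
\end{proof}

\begin{lemma}[uniqueness]\label{lem:unique}
Let $p\colon X\to Q$ be separated, and let $f,g\colon R\to X$ be homomorphisms with $pf=pg$. If $f$ and $g$ agree on a set $C$ meeting every component of $R$, then $f=g$.
\end{lemma}

\begin{proof}
Write each $r\in R$ as $c_r^{w_r}$, with $c_r\in C$ and $w_r$ a word in $R$. Replacing letters by unknowns gives a system $u_r=f(c_r)^{w_r}$ over $X$. Both $f$ and $g$ solve it, and they have the same image in $Q$.
\end{proof}

\begin{lemma}\label{lem:separated}
A homomorphism with kernel $\theta$ is separated if and only if $\theta^{(\infty)}=\Delta$.
\end{lemma}

\begin{proof}
If it is separated, the two projections $\theta^{(\infty)}\to X$ coincide by Lemmas \ref{lem:derived}(c) and \ref{lem:unique}. Conversely, suppose that two solutions of a system are congruent modulo a congruence $\eta$. Then the two values of each $w_u$ agree modulo $N_\eta$, so the solutions are congruent modulo $\eta'$. By induction, solutions congruent modulo $\theta$ are congruent modulo $\theta^{(\infty)}$.
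\end{proof}

\begin{proposition}\label{prop:tower}
A homomorphism of pointed quandles $p\colon X\to Q$ is an iterated covering if and only if it is \'etale. In this case, if $\theta$ is its kernel, the quotients $X/\theta^{(\alpha)}$ form a tower from $X$ to $Q$.
\end{proposition}

\begin{proof}
Iterated coverings are \'etale by Lemma \ref{lem:etale}(a)--(d) and induction.

Conversely, let $p$ be \'etale. It is surjective by Lemma \ref{lem:etale}(e), and $\theta^{(\lambda)}=\Delta$ for some $\lambda$ by Lemma \ref{lem:separated}. We show by induction that the quandles $X_\alpha=X/\theta^{(\alpha)}$ form a tower. Successor steps are coverings by Lemma \ref{lem:derived}(a). Let $\alpha$ be a limit ordinal and $Y=(\varprojlim_{\beta<\alpha}X_\beta)^\flat$. By the induction hypothesis and the first part, $Y\to Q$ is \'etale. The image of $X$ in the limit is pointed, so it lies in $Y$. By Lemma \ref{lem:etale}(b) and (e), the map $X\to Y$ is \'etale and surjective. Its kernel is $\theta^{(\alpha)}$, so $Y=X_\alpha$.
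\end{proof}

\subsection{Alexander extensions}\label{sub:alexander}

Let $A$ be a $\Lambda$-module. Following \cite{CES}, a \emph{twisted $2$-cocycle} is a map $\phi\colon Q\times Q\to A$ with $\phi(a,a)=0$ and
\[
T\phi(a,b)+\phi(a*b,c)=T\phi(a,c)+(1-T)\phi(b,c)+\phi(a*c,b*c).
\]
These conditions say precisely that $A\times Q$ is a quandle, denoted $A\times_\phi Q$, under
\[
(x,a)*(y,b)=\bigl(Tx+(1-T)y+\phi(a,b),\ a*b\bigr).
\]

We call $A$ \emph{complete} if every family of linear equations
\begin{equation}\label{eq:linear}
x_u=d_u+s\sum_{v\in U}r_{uv}x_v\qquad(u\in U),
\end{equation}
with $d_u\in A$, $r_{uv}\in\Lambda$ and each sum finite, has exactly one solution. Repeated substitution shows that $A$ is complete if $s^nA=0$ for some $n$.

\begin{lemma}\label{lem:alexander}
If $A$ is complete, then $A\times_\phi Q\to Q$ is \'etale.
\end{lemma}

\begin{proof}
Acting on $(x,a)$ by $e_{(y,b)}^{\pm1}$ gives the first coordinate $T^{\pm1}x+(1-T^{\pm1})y$ plus a term depending only on $a$ and $b$. Once a solution in $Q$ is fixed, the equations for the first coordinates therefore have the form \eqref{eq:linear}.
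\end{proof}

\section{The simply connected cover}\label{sec:cover}

\subsection{The lifting property}

\begin{proposition}\label{prop:lifting}
For a well-pointed quandle $(P,a)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is simply connected.
\item[(ii)] For every \'etale map $p\colon X\to Q$, every homomorphism $f\colon P\to Q$, and all $x_i\in p^{-1}(f(a_i))$, there is a lift $P\to X$ of $f$ with $a_i\mapsto x_i$.
\end{enumerate}
The lift in {\rm(ii)} is unique.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lem:unique}. If (ii) holds, the universal covering of $P$ has a section. The section is $\Adj(P)$-equivariant, so $\Adj(P)^\circ$ acts freely on $P$ by (F3). This is (i).

Assume (i). Write each $b\in P$ as $a_{i(b)}^{w_b}$, with $w_b$ a word in $P$ that is empty if $b$ is a base point. Replacing letters by unknowns gives a system $u_b=x_{i(b)}^{w_b}$ over $X$. Its image has the solution $f$, which lifts to a solution $\sigma\colon P\to X$. Let $Y\subset P\times X$ be the subquandle generated by the pairs $(b,\sigma(b))$. The equations show that $Y$ is well-pointed by the pairs $(a_i,x_i)$. Moreover $p(x)=f(b)$ for all $(b,x)\in Y$.

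Let $\theta$ be the kernel of the surjection $Y\to P$. Then $Y/\theta'\to P$ is a covering which is bijective on components. The group $\Adj(P)^\circ$ is transitive on each component upstairs and acts freely downstairs. Hence this covering is injective, and $\theta$ is perfect. The two maps $\theta\rightrightarrows Y\to X$ have the same composite with $p$ and agree on $\Delta$. They are equal by Lemmas \ref{lem:derived}(c) and \ref{lem:unique}. So $Y$ is the graph of a homomorphism, which is the required lift.
\end{proof}

\subsection{Explicit construction}

Let $(Q,q)$ be pointed. We can write any element of $Q$ as $q_i^w$, then do the same for each letter of $w$, and so on indefinitely. The construction uses all ways of doing this.

\begin{definition}
An \emph{expansion} is a rooted tree, possibly infinite, in which every vertex has a finite ordered list of children. Each vertex carries a label $(i,a)\in I\times Q$, and each edge a sign. If a vertex labelled $(i,a)$ has children labelled $(i_1,a_1),\dots,(i_k,a_k)$, with edge signs $\epsilon_1,\dots,\epsilon_k$, we require that
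\[
a=q_i^{\,w}\quad\text{for}\quad w=a_1^{\epsilon_1}\cdots a_k^{\epsilon_k}.
\]
\end{definition}

The isomorphism classes of expansions form a set $\mathcal T$. Let $y_i\in\mathcal T$ be the one-vertex tree labelled $(i,q_i)$. For $t\in\mathcal T$, let $(i(t),a(t))$ be the label of the root, and let $w_t=t_1^{\epsilon_1}\cdots t_k^{\epsilon_k}$ be the word formed by the subtrees at its children. Define a quandle by the presentation
\begin{equation}\label{eq:presentation}
P=\bigl\langle\,\mathcal T\bigm| t=y_{i(t)}^{\,w_t}\ \ (t\in\mathcal T)\,\bigr\rangle .
\end{equation}
The rule $t\mapsto a(t)$ defines a homomorphism $P\to Q$. Let $\theta$ be its kernel, put $\eta=\theta^{(\infty)}$, and set
\[
\hat Q=P/\eta ,
\]
with base points $\hat q_i=[y_i]$ and induced map $\hat p\colon\hat Q\to Q$.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Closure under composition follows from Proposition \ref{prop:tower} and Lemma \ref{lem:etale}(b). We check the properties of $\hat Q$ in turn.

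\emph{It is well-pointed.} Each generator $t$ lies in the component of $y_{i(t)}$. The rule $t\mapsto i(t)$ defines a homomorphism from $P$ to the trivial quandle $I$, so the $y_i$ lie in different components. Thus $P$ is well-pointed. So is $\hat Q$, since the classes of a perfect congruence lie within components.

\emph{It is simply connected.} Let $p\colon X\to R$ be \'etale, let $f\colon\hat Q\to R$ be a homomorphism, and let $x_i\in X$ lie over $f(\hat q_i)$. Consider the system $u_t=x_{i(t)}^{w_t}$ with unknowns indexed by $\mathcal T$. The solution $u_t\mapsto f([t])$ in $R$ lifts to a solution in $X$, which sends $u_{y_i}$ to $x_i$. This solution respects the relations \eqref{eq:presentation} and so defines a homomorphism $P\to X$ lying over $f$. The two maps $\eta\rightrightarrows P\to X$ are equal by Lemmas \ref{lem:derived}(c) and \ref{lem:unique}. We obtain a lift $\hat Q\to X$, and Proposition \ref{prop:lifting} applies.

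\emph{The map $\hat p$ is separated.} Let $\xi$ be the preimage in $P$ of a perfect congruence contained in the kernel of $\hat p$. Then $\xi'\supset\eta'=\eta$. By Lemma \ref{lem:derived}(b), the congruences $\xi'$ and $\xi$ have the same image in $\hat Q$. Hence $\xi'=\xi$, and so $\xi=\eta$. Now use Lemma \ref{lem:separated}.

\emph{Solutions lift along $\hat p$.} Let $S$ be a system over $\hat Q$ with unknowns $U$, and let $\sigma$ be a solution of $\hat pS$. Represent each constant of $S$ by an element $y_i^w\in P$, with $w$ a word in $\mathcal T$. As a letter, this element acts like the word $w^{-1}y_iw$. So $S$ is equivalent to the image of a system over $P$ of the form
\[
u=y_{i(u)}^{\,w_u},\qquad w_u\text{ a word in }\mathcal T\sqcup U .
\]
We unfold these equations into trees $t(u)$. The root of $t(u)$ has the label $(i(u),\sigma(u))$ and one child for each letter $z^{\pm1}$ of $w_u$, with the corresponding sign. The subtree at that child is $z$ if $z\in\mathcal T$, and $t(z)$ if $z\in U$. This determines all the trees, level by level. They are expansions because $\sigma$ is a solution. By \eqref{eq:presentation}, the map $u\mapsto t(u)$ is a solution in $P$. Its image in $\hat Q$ solves $S$ and lies over $\sigma$.

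Thus $\hat p$ is \'etale, hence an iterated covering. By Proposition \ref{prop:lifting}, every well-pointed simply connected iterated covering is initial. This also gives uniqueness.
\end{proof}

By Proposition \ref{prop:lifting}, a homomorphism $f$ of pointed quandles lifts uniquely to their simply connected covers. The induced map of adjoint groups restricts to a map $f_*$ of full fundamental groups, so $\Pi$ is a functor.

\begin{lemma}\label{lem:H2}
The group $E=\Adj(\hat Q)$ satisfies $H_2(E)=0$.
\end{lemma}

\begin{proof}
Let $\tilde E\to E$ be a central extension, and let $\Conj(\tilde E)$ be $\tilde E$ under conjugation. The pairs $(a,g)\in\hat Q\times\Conj(\tilde E)$ with $g$ lying over $e_a$ form a covering of $\hat Q$. It has a section by Proposition \ref{prop:lifting}. The second coordinate of the section induces a splitting $E\to\tilde E$. Hence $\Hom(H_2(E),\Q/\Z)=H^2(E;\Q/\Z)=0$.
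\end{proof}

\section{Classification of iterated coverings}\label{sec:galois}

\subsection{Admissible families}

We use the notation of \S\ref{sub:general}. Since $\hat Q$ is simply connected, each of its elements is $\hat q_i^g$ for unique $i\in I$ and $g\in G$. For $x\in E$ we have
\begin{equation}\label{eq:action}
(\hat q_i^g)^x=\hat q_i^h\quad\text{with}\quad h=m_i^{-\varepsilon(x)}gx\in G .
\end{equation}
For a family $K$ of subgroups of $G$, let $\eta_K$ be the equivalence relation that identifies $\hat q_i^g$ with $\hat q_i^{kg}$ for all $k\in K_i$.

\begin{lemma}\label{lem:admissible}
The congruences on $\hat Q$ whose classes lie within components are exactly the relations $\eta_K$ with $K$ admissible. For such $K$, the element $m_i$ normalizes $K_i$, and $N_{\eta_K}=\partial K$. Thus $Q_K=\hat Q/\eta_K$ has adjoint group $E/\partial K$ and fundamental groups $K_i/\partial K$.
\end{lemma}

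\begin{proof}
For $a=\hat q_i^{kg}$ and $b=\hat q_i^g$ we have $e_a^{-1}e_b=g^{-1}[k,m_i]g$. A congruence whose classes lie within components is $G$-invariant, so it is $\eta_K$ for some $K$. The formula gives $N_{\eta_K}=\partial K$. This group acts trivially on the quotient, so $\partial K\subset K_i$ for all $i$.

Conversely, let $K$ be admissible. For $k\in K_i$, both $[k,m_i]$ and $[k,m_i^{-1}]$ lie in $\partial K\subset K_i$, so $m_i$ normalizes $K_i$. By \eqref{eq:action}, the relation $\eta_K$ is $E$-invariant. For related elements $a,b$ we have $e_a^{-1}e_b\in\partial K$, and $\partial K$ preserves every class. Hence $\eta_K$ is a congruence.
\end{proof}

A subgroup $N\subset G$ that is normal in $E$ can be viewed as a constant family. Since the $m_i$ normally generate $E$, we have $\partial N=[N,E]$, and the family is admissible. Let now $\theta$ be the kernel of $\hat p$. Then $N_\theta=\Pi^{(1)}$, and induction gives
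\begin{equation}\label{eq:series}
\theta^{(\alpha)}=\eta_{\Pi^{(\alpha)}}\qquad(\alpha\ge1).
\end{equation}

\subsection{Galois correspondence}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
(a) Let $X\to Q$ be a well-pointed iterated covering. The unique pointed map $\hat Q\to X$ over $Q$ is \'etale and surjective by Lemma \ref{lem:etale}, and it is bijective on components. So $X\cong Q_K$ for a unique admissible $K\subset\Pi$.

Conversely, let $K\subset\Pi$ be admissible. Solutions always lift along $p\colon Q_K\to Q$: lift the constants to $\hat Q$, solve there, and project. So $p$ is \'etale if and only if it is separated, that is, if its kernel contains no perfect congruence other than $\Delta$. The classes of a perfect congruence lie within components. Such a congruence therefore comes from an admissible family $L$ with $K\subset L\subset\Pi$. The derived congruence of the one defined by $L$ is the orbit relation of $\partial L$ on $Q_K$, which comes from the family $(K_i\cdot\partial L)$. Hence $p$ is \'etale if and only if $K$ is closed.

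A pointed map $Q_K\to Q_L$ over $Q$ commutes with the projections from the initial object $\hat Q$. It thus exists if and only if $K\subset L$, and it is then unique.

(b) The map $\hat Q\to Q_K$ is \'etale, so it is the simply connected cover of $Q_K$, and $p$ lifts to the identity of $\hat Q$. The stabilizers in $G$ of the base points of $Q_K$ are the groups $K_i$. The last assertion is in Lemma \ref{lem:admissible}.

(c) Let $\xi$ be the kernel of $Q_K\to Q$. By Lemma \ref{lem:derived}(b), the congruence $\xi^{(n)}$ is the image of $\theta^{(n)}$. By \eqref{eq:series} it equals $\Delta$ if and only if $\Pi^{(n)}\subset K_i$ for all $i$. In this case $Q_K\to Q$ is \'etale, so $K$ is closed.
\end{proof}

\begin{corollary}[lifting criterion]
Let $f\colon Y\to Q$ be a pointed homomorphism with $Y$ well-pointed, and let $K$ be closed. Then $f$ has a pointed lift to $Q_K$ if and only if $f_*\Pi(Y)\subset K$.
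\end{corollary}

\begin{proof}
By uniqueness of lifts, $f$ lifts if and only if the composite $\hat Y\to\hat Q\to Q_K$ factors through $Y$. As $Y$ is the quotient of $\hat Y$ by the family $\Pi(Y)$, this is the stated condition.
\end{proof}

\subsection{The universal tower}

Let $Q$ be well-pointed. Then $Q=Q_\Pi$ and $\Pi^{(1)}=\partial\Pi$; we put $\Pi^{(0)}=\Pi$.

\begin{corollary}\label{cor:universal}
The universal tower of $Q$ is given by $Q^{(\alpha)}=Q_{\Pi^{(\alpha)}}$, and it reaches $\hat Q$. The height of $Q$ is the least $\alpha$ with $\Pi^{(\alpha)}=1$. It is also the least $\alpha$ with $\theta^{(\alpha)}=\theta^{(\alpha+1)}$.
\end{corollary}

\begin{proof}
These quandles form a tower ending in $\hat Q$, by Proposition \ref{prop:tower} and \eqref{eq:series}. The group $\Adj(Q_{\Pi^{(\alpha)}})^\circ=G/\Pi^{(\alpha+1)}$ acts freely on the next term, which is therefore the universal covering by (F3). Finally, if $\theta^{(\alpha)}$ is perfect, it equals $\Delta$ because $\hat p$ is separated.
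\end{proof}

\section{Connected base quandles}\label{sec:conn}

In this section $|I|=1$. Then $E=G\rtimes\langle m\rangle$, and \eqref{eq:action} identifies $\hat Q$ with $\Alex(G,T)$. Likewise $Q^{(n)}=\Alex(G/\Pi^{(n)},T)$ for $n\ge1$.

\subsection{Finite composites}\label{sub:connected}

\begin{lemma}\label{lem:central}
Let $N$ be normal in $E$, and put $N_0=N$ and $N_{n+1}=[N_n,E]$. Then $[N,G]\subset N_n$ for every finite $n$.
\end{lemma}

\begin{proof}
By (F1) we have $G=[E,E]$, with cyclic quotient. So $G$ equals every term $\gamma_nE$, $n\ge2$, of the lower central series. The three subgroups lemma gives the standard inclusion $[N,\gamma_nE]\subset N_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
By Lemma \ref{lem:central}, the group $\Pi^{(1)}/\Pi^{(n)}$ is central in $G/\Pi^{(n)}$. For $k\in\pi^{[n]}$ the element
\[
s(k):=[k,m]=k^{-1}T(k)
\]
is therefore central in $G/\Pi^{(n)}$, and $s$ is an endomorphism of $\pi^{[n]}$ commuting with $T$.

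Let $K\subset\pi^{[n]}$ be a subgroup with $T(K)=K$. Then $s(K)\subset K$ is centralized by $G$ and normalized by $m$, hence normal in $E/\Pi^{(n)}$. So the preimage of $K$ in $\Pi$ is admissible. Conversely, admissible subgroups are $T$-invariant by Lemma \ref{lem:admissible}. The correspondence now follows from Theorem \ref{thm:galois}.

For $k\in\pi^{[n]}$ and $g,h\in Q^{(n)}$ we have
\[
(kg)*(kh)=T(k)\,T(gh^{-1})\,s(k)^{-1}h=k\,(g*h).
\]
So left multiplication by $k$ is an automorphism of $Q^{(n)}$ over $Q$. It descends to an automorphism of the quotient by $K$ if $k$ normalizes $K$. Conversely, a deck transformation of this quotient sends the base point $K$ to some coset $Kk$. By Lemma \ref{lem:unique}, applied on $Q^{(n)}$, it is given by $Kg\mapsto Kkg$. This map is well defined and injective only if $k$ normalizes $K$.
\end{proof}

\subsection{Computation from group homology}

For a $\Lambda$-module $B$ we write $B[s^n]$ for the kernel of $s^n$. The next theorem applies to the universal covering $\Alex(\Adj(Q)^\circ,T)$ of any connected quandle $Q$. It therefore also decides whether $Q$ has finite height.

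\begin{theorem}\label{thm:compute}
Let $Q=\Alex(D,T)$ be connected and $n\ge0$. Then $\pi^{[n]}$ is central in $G/\Pi^{(n)}$, with quotient $D$, and there is an exact sequence of $\Lambda$-modules
\[
0\to H_2(D)/s^nH_2(D)\to\pi^{[n]}\to H_1(D)[s^n]\to0 .
\]
The height of $Q$ is at most $n$ if and only if $H_1(D)[s]=0$ and $s^nH_2(D)=s^{n+1}H_2(D)$.
\end{theorem}

\begin{proof}
Form $D\rtimes\langle x\rangle$, with $x$ of infinite order and $x^{-1}dx=T(d)$. The rule $e_a\mapsto a^{-1}xa$ defines a homomorphism from $\Adj(Q)$ to this group. Under it, the action on $Q$ becomes right multiplication on the cosets of $\langle x\rangle$. We obtain a $T$-equivariant homomorphism $G\to D$, $g\mapsto 1^g$. It is surjective because $Q$ is connected, and its kernel is $\Pi$. So $\Pi$ is normal in $E$, and Lemma \ref{lem:central} gives $[\Pi,G]\subset\Pi^{(n)}$. For the $\Lambda$-module $B=\Pi/[\Pi,G]$ it follows that
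\[
\pi^{[n]}=B/s^nB,\qquad \Pi^{(n)}/\Pi^{(n+1)}=s^nB/s^{n+1}B .
\]

The Wang sequence of $E=G\rtimes\Z$ reads
\[
0\to H_j(G)/sH_j(G)\to H_j(E)\to H_{j-1}(G)[s]\to0 .
\]
We have $H_1(E)=\Z$, and $H_2(E)=0$ by Lemma \ref{lem:H2}. Hence $s$ is bijective on $H_1(G)$ and surjective on $H_2(G)$. Now consider the five-term exact sequence \cite{Sta}
\[
H_2(G)\to H_2(D)\to B\to H_1(G)\to H_1(D)\to0 .
\]
Let $V\subset B$ be the image of $H_2(D)$, and put $W=B/V\subset H_1(G)$. The image of $H_2(G)$ lies in $s^nH_2(D)$, so $V/s^nV\cong H_2(D)/s^nH_2(D)$. The snake lemma for $s^n$ on $0\to W\to H_1(G)\to H_1(D)\to0$ gives $W/s^nW\cong H_1(D)[s^n]$. Since $s$ is injective on $W$, the sequence
\[
0\to V/s^nV\to B/s^nB\to W/s^nW\to0
\]
is exact. This is the asserted sequence.

Comparing the sequences for $n+1$ and $n$, and using $s^nW/s^{n+1}W\cong W/sW$, we get
\[
0\to s^nH_2(D)/s^{n+1}H_2(D)\to\Pi^{(n)}/\Pi^{(n+1)}\to H_1(D)[s]\to0 .
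\]
By Corollary \ref{cor:universal}, the middle term vanishes if and only if the height is at most $n$.
\end{proof}

\section{The height of a quandle}\label{sec:height}

\subsection{Finite quandles}\label{sub:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $Q$ be finite and connected, and put $N=\ker(G\to D)$. This subgroup is normal in $E$, with $\Pi^{(1)}\subset N\subset\Pi$ and $\Pi/N=D_q$. So $Q_N=\Alex(D,T)$ is a connected covering of $Q$ with full fundamental group $N$. The finite module $H_1(D)$ is a quotient of $H_1(G)$, so $s$ is surjective on it, and hence injective. By Theorem \ref{thm:compute}, the quandle $Q_N$ has height $\nu$, and $N\cong M$ is central in $G$. This gives both extensions and $|\hat Q|=|G|=|D|\,|M|$.

In the notation of Lemma \ref{lem:central} we have $\Pi^{(n+1)}\subset N_n\subset\Pi^{(n)}$, so the height of $Q$ is $\nu$ or $\nu+1$. Every connected iterated covering is then a composite of $\nu+1$ coverings, by Theorem \ref{thm:galois}. Theorem \ref{thm:connected} gives the classification.

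Now let $Q$ be finite with $|I|\ge2$, and suppose that $\Pi^{(n)}=1$ for some finite $n\ge1$. The kernel $C$ of $E\to\Inn(Q)$ has finite index. By (F1) it satisfies $[C,E]\subset\Pi^{(1)}$, so it is nilpotent of class at most $n$.

The map from the free group on $I$ to $E$ given by $i\mapsto m_i$ is bijective on $H_1$, and it is surjective on $H_2$ by Lemma \ref{lem:H2}. By Stallings' theorem \cite{Sta}, such a map induces isomorphisms on all quotients by the lower central series. So $E$ maps onto the free nilpotent group of rank $|I|$ and class $n+1$. A subgroup of finite index in that group contains non-trivial powers of the generators, and so still has class $n+1$. For the image of $C$ this is a contradiction.
\end{proof}

\begin{example}\label{ex:affine}
For $n\ge1$ take $D=(\Z/3^n)^2$ and $T=\operatorname{diag}(-1,-4)$. Then $s$ is invertible on $D$, so $\Alex(D,T)$ is connected. On $H_2(D)=\bigwedge^2D=\Z/3^n$, the element $s$ acts as multiplication by $3$. By Theorem \ref{thm:compute} the height is $n$, with $\Pi=\Z/3^n$ and $\pi_1=\Z/3$. There are $n+1$ pointed connected iterated coverings, of which two are coverings.
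\end{example}

\subsection{Transfinite heights}\label{sub:ordinals}

\begin{example}\label{ex:QZ}
Let $Q=\Alex(\Q/\Z,-1)$, so that $a*b=2b-a$. Since $H_2(\Q/\Z)=0$, Theorem \ref{thm:compute} gives $\pi^{[n]}\cong\Z/2^n$. Multiplication by $2^n$ is a composite of $n$ coverings $Q\to Q$ and has degree $2^n$, so it is $Q^{(n)}\to Q$. The inverse limit is $\Alex(V,-1)$ with
\[
V=\Q_2\oplus\bigoplus_{p\ne2}\Q_p/\Z_p .
\]
As $2$ is invertible on $V$, this quandle is connected, and hence equal to $Q^{(\omega)}$. The group $H_2(V)=\bigwedge^2_\Z V$ is non-zero, and $s$ acts on it as zero. By Theorem \ref{thm:compute}, the quandle $Q^{(\omega)}$ has height $1$. Thus $Q$ has height $\omega+1$.
\end{example}

\begin{warning}
Separated maps cannot replace \'etale maps in Theorem \ref{thm:cover}. The kernel of $\Alex(\Q,-1)\to\Alex(\Q/\Z,-1)$ has the derived series given by the subgroups $2^n\Z$, so this map is separated. Its source is simply connected by Theorem \ref{thm:compute}. Yet it is countable, whereas $\hat Q$ maps onto $V$.
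\end{warning}

For an abelian group $A$, define $2^\alpha A$ by $2^{\alpha+1}A=2(2^\alpha A)$, with intersections at limit ordinals.

\begin{lemma}\label{lem:long}
For every ordinal $\alpha$ there is an abelian group $A$ that is complete for $T=-1$ and such that $\alpha$ is the least ordinal with $2^\alpha A=0$.
\end{lemma}

\begin{proof}
There is a reduced abelian $2$-group $A_0$ with $2^\alpha A_0\ne0$ \cite[\S81]{Fuc}. The group $A_1=\Ext(\Z/2^\infty,A_0)$ satisfies
\begin{equation}\label{eq:ext}
\Hom(\Z[\tfrac12],A_1)=0=\Ext(\Z[\tfrac12],A_1),
\end{equation}
see \cite[Ch.~VI, \S\S2--3]{BK}. As $A_0$ is reduced, the sequence $0\to\Z\to\Z[\frac12]\to\Z/2^\infty\to0$ embeds $A_0$ in $A_1$. So $2^\alpha A_1\ne0$. By \eqref{eq:ext}, the group $A_1$ has no non-zero $2$-divisible subgroup, so the series $2^\beta A_1$ is strictly decreasing for $\beta\le\alpha$. Hence $A=A_1/2^\alpha A_1$ has the required length. It also satisfies \eqref{eq:ext}: the first group vanishes because $2^\alpha A=0$, and the second by right exactness.

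For $T=-1$, the equations \eqref{eq:linear} read $f^*(x)=d$. Here $f$ is an endomorphism of the free abelian group $F$ on $U$ that is the identity modulo $2$, and $f^*$ acts on $\Hom(F,A)$. The kernel of $f$ is $2$-divisible, hence zero. By the snake lemma, $2$ is invertible on its cokernel $C$. So $C$ has a two-term resolution by free $\Z[\frac12]$-modules, and $\Hom(C,A)=\Ext(C,A)=0$. Therefore $f^*$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinals}]
Take $A$ as in Lemma \ref{lem:long}. By the Kan--Thurston theorem \cite{KT}, some group has the homology of $K(A,2)$. This group is perfect with Schur multiplier $A$. Its universal central extension $\Gamma$ has $H_1(\Gamma)=H_2(\Gamma)=0$ and contains $A$ in its centre.

Let $T$ exchange the factors of $\Gamma\times\Gamma$, and put $X=\Alex(\Gamma\times\Gamma,T)$. This quandle is involutory. For $g=(h,1)$, the element $e_1^{-1}e_g$ acts as right multiplication by $(h,h^{-1})$. These pairs generate $\Gamma\times\Gamma$, because
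\[
(h,h^{-1})(k,k^{-1})\bigl((hk)^{-1},hk\bigr)=(1,[h,k])
\]
and $\Gamma$ is perfect. So $X$ is connected. It is simply connected by Theorem \ref{thm:compute} with $n=0$.

Embed $A$ in the centre of $\Gamma\times\Gamma$ by $a\mapsto(a,a^{-1})$, so that $T=-1$ on $A$. Put $Q=\Alex((\Gamma\times\Gamma)/A,T)$. For $a,b\in A$ we have
\begin{equation}\label{eq:central}
(ag)*(bh)=a^{-1}b^2\,(g*h).
\end{equation}
A set-theoretic section thus identifies $X$ with an extension $A\times_\phi Q$. By Lemma \ref{lem:alexander}, the map $X\to Q$ is \'etale, so $X=\hat Q$. By \eqref{eq:central}, the element $e_h^{-1}e_{bh}$ acts as multiplication by $b^2$. By induction, the classes of $\theta^{(\beta)}$ are the cosets of $2^\beta A$. So $Q$ has height $\alpha$.
\end{proof}

\section{Extensions and cohomology}\label{sec:cohomology}

\subsection{Classification of Alexander extensions}

Let $(Q,q)$ be well-pointed and $A$ a $\Lambda$-module. The coboundary of a map $\psi\colon Q\to A$ is the twisted cocycle
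\[
\delta\psi(a,b)=\psi(a*b)-T\psi(a)-(1-T)\psi(b).
\]
The group $H^2_T(Q;A)$ of \cite{CES} consists of cocycles modulo coboundaries. Let $H^2_T(Q,q;A)$ be the quotient by the coboundaries of only those $\psi$ that vanish at all base points. The two groups agree if $Q$ is connected, since constants have zero coboundary. They also agree if $T=1$ on $A$, since then $\delta$ kills all maps that are constant on components.

\begin{definition}
A \emph{character} of $\Pi$ with values in $A$ is a family of homomorphisms $\chi_i\colon\Pi_i\to A$ such that
\begin{equation}\label{eq:character}
\chi_j\bigl(g^{-1}[k,m_i]g\bigr)=T^{\varepsilon(g)}s\,\chi_i(k)\qquad(i,j\in I,\ k\in\Pi_i,\ g\in E).
\end{equation}
\end{definition}

Taking $j=i$ and $g=1$ gives $\chi_i(m_i^{-1}km_i)=T\chi_i(k)$. If $T=1$ on $A$, a character is simply a family of homomorphisms $\pi_1(Q,q_i)\to A$. For abelian coefficients, the next theorem thus contains the isomorphism of \cite[\S9.3]{Eis}.

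\begin{theorem}\label{thm:characters}
For every well-pointed quandle $Q$ and every complete $\Lambda$-module $A$, the module $H^2_T(Q,q;A)$ is isomorphic to the module of characters of $\Pi$ with values in $A$, naturally in $A$.
\end{theorem}

\begin{proof}
Let $\phi$ be a cocycle and $Y=A\times_\phi Q$. By Lemma \ref{lem:alexander} and Proposition \ref{prop:lifting}, there is a unique lift $\hat Q\to Y$ with $\hat q_i\mapsto(0,q_i)$. Equivalently, there is a unique map $\psi\colon\hat Q\to A$ with $\psi(\hat q_i)=0$ and $\delta\psi=\hat p^*\phi$. Put $\chi_i(k)=\psi(\hat q_i^k)$ for $k\in\Pi_i$.

Through the lift, $E$ acts on $Y$ by maps of the form
\[
(x,a)^g=\bigl(T^{\varepsilon(g)}x+c(a,g),\ a^g\bigr),
\]
and $\psi(\hat q_i^g)=c(q_i,g)$. Consequently
\begin{equation}\label{eq:psi}
\psi(\hat q_i^{kg})=\chi_i(k)+\psi(\hat q_i^g)\qquad(k\in\Pi_i,\ g\in G),
\end{equation}
and in particular $\chi_i$ is a homomorphism. We have $[k,m_i]=e_b^{-1}e_{\hat q_i}$ with $b=\hat q_i^k$. The elements $b$ and $\hat q_i$ map to $(\chi_i(k),q_i)$ and $(0,q_i)$, so $[k,m_i]$ acts on $Y$ by adding $s\chi_i(k)$ to the first coordinate. Its conjugate by $g$ adds $T^{\varepsilon(g)}s\chi_i(k)$. Evaluating at $(0,q_j)$ proves \eqref{eq:character}.

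The map $\phi\mapsto\chi$ is linear and natural in $A$, by the uniqueness of $\psi$. By \eqref{eq:psi}, we have $\chi=0$ if and only if $\psi$ factors through $Q$. This happens if and only if $\phi$ is the coboundary of a map vanishing at the base points.

For surjectivity, let $\chi$ be a character. Using coset representatives, choose $\psi$ with $\psi(\hat q_i)=0$ and \eqref{eq:psi}. Let $g,h\in G$, $k\in\Pi_i$ and $l\in\Pi_j$, and put $w=m_i^{-1}gh^{-1}m_j\in G$. By \eqref{eq:action},
\[
\hat q_i^g*\hat q_j^h=\hat q_i^{wh},\qquad
\hat q_i^{kg}*\hat q_j^{lh}=\hat q_i^{k'wh},\qquad
k'=(m_i^{-1}km_i)\cdot w[l,m_j]^{-1}w^{-1}.
\]
Here $k'\in\Pi_i$, and \eqref{eq:character} gives $\chi_i(k')=T\chi_i(k)+(1-T)\chi_j(l)$. It follows that $\delta\psi(\hat q_i^{kg},\hat q_j^{lh})=\delta\psi(\hat q_i^g,\hat q_j^h)$. So $\delta\psi=\hat p^*\phi$ for some map $\phi$, which is a cocycle because $\hat p$ is surjective. Its character is $\chi$.
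\end{proof}

\subsection{The Hurewicz isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:hurewicz}]
Let $Q$ be connected and $s^nA=0$. By \eqref{eq:character} and induction, a character maps $\Pi^{(j)}$ into $s^jA$. It therefore factors through a $T$-equivariant homomorphism on $\pi^{[n]}$. Conversely, such a homomorphism satisfies \eqref{eq:character}, because $[k,m]$ is central in $G/\Pi^{(n)}$. Theorem \ref{thm:characters} now gives the first isomorphism.

Put $R=\Lambda/s^n\Lambda$. The endomorphism $s$ of $\pi^{[n]}$ maps $\Pi^{(j)}/\Pi^{(n)}$ into $\Pi^{(j+1)}/\Pi^{(n)}$, so $(\pi^{[n]})_\ab$ is an $R$-module. Let $(C_*,d)$ be the twisted quandle chain complex over $R$. The cocycles with values in an $R$-module $A$ form the module $\Hom_R(C_2/dC_3,A)$. We thus have an exact sequence
\[
\Hom_R(C_1,A)\to\Hom_R(C_2/dC_3,A)\to\Hom_R\bigl((\pi^{[n]})_\ab,A\bigr)\to0,
\]
natural in $A$. By the Yoneda lemma it comes from maps
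\[
0\to(\pi^{[n]})_\ab\to C_2/dC_3\xrightarrow{\ d\ }C_1 .
\]
Taking for $A$ an injective cogenerator shows that this sequence is exact. Hence $H_2^T(Q;R)\cong(\pi^{[n]})_\ab$.
\end{proof}

\end{document}
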